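\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\meas}{meas}

\begin{document}
\title[Five squares of sums of three cubes]{Five squares of sums of three cubes, and other small powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every sufficiently large integer is a sum of five squares of sums of three positive cubes. The number five is best possible. For cubes and fourth powers of such integers we show that $11$ and $25$ summands suffice. The previous bounds were $8$, $17$ and $57$.
\end{abstract}
\maketitle

\section{Introduction}

Waring's problem concerns the least number $s=G(k)$ for which all large integers $n$ have a representation
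\begin{equation}\label{war}
n=x_1^k+\dots+x_s^k .
\end{equation}
Write $\mathscr C$ for the set of sums of three positive cubes, and $G_3(k)$ for the corresponding least number when each $x_i$ must belong to $\mathscr C$. Pliego \cite{P1} proved that
$$5\le G_3(2)\le 8,\qquad G_3(3)\le 17,\qquad G_3(4)\le 57,$$
and he showed in \cite{P2} that four squares of elements of $\mathscr C$ represent almost all integers. The main obstacle is that $\mathscr C$ is not known to have positive density, so that the usual mean value estimates lose a power of $n$. In \cite{P1} this loss is controlled by a sixth moment estimate of Wooley \cite{W2} and paid for with additional variables. We settle the case of squares and reduce the other two bounds.

\begin{thm}\label{main}
One has $G_3(2)=5$. Moreover, $G_3(3)\le 11$ and $G_3(4)\le 25$.
\end{thm}

Here is a variant of Pliego's argument for the lower bound. If $8$ divides a sum of four squares, then all four are even. Hence the only way of writing $2\cdot4^j$ as a sum of at most four positive squares is $(2^j)^2+(2^j)^2$. When $j\equiv2\pmod 6$ we have $2^j\equiv4\pmod9$, so $2^j\notin\mathscr C$. Thus $G_3(2)\ge5$.

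We do not expect the other two bounds to be sharp, the known lower bounds being $4$ and $16$. They may be compared with what follows by taking each $x_i$ of the form $3y^3$, where the relevant estimates are $G(9)\le44$ and $G(12)\le64$, due to Davidson \cite{Da}.

We describe the proof for squares. Let $g$ be a cubic Weyl sum of length $P$, normalised so that $g(0)=1$. The generating function for squares of sums of three cubes can be written as $\int g(\theta)^3G(\alpha,\theta)\,d\theta$, where $G$ is an ordinary quadratic Weyl sum. If $g$ has square-root cancellation in $L^\sigma$, the set where $|g|^2\asymp T/P$ has measure at most about $T^{-\sigma/2}$. The corresponding part of the generating function then loses a factor $T^{6-\sigma}$ in its fourth moment. On the other hand, Weyl's inequality for $G$ bounds this part by $T^{(3-\sigma)/2}$ at a typical $\alpha$. A fifth variable therefore recovers the loss once $\sigma>5$. For $\alpha$ close to a rational of intermediate denominator $q$ we need a further estimate, which says that the large values of $g$ cluster near the fractions $b/q$ for only a few $q$.

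We reach $\sigma=1+\sqrt{17}$ by the efficient differencing of Vaughan \cite{V1}, which Wooley \cite{W1} extended to fractional moments. We choose the differencing parameter separately on each level set of the Weyl sum. Products of primes, and the separate treatment of large values, also feature in recent work of Chow and Dietmann \cite{CD} and Davidson \cite{Da}. In particular, the way we remove common factors in Lemma \ref{diff} appears in \cite{Da}. For cubes we add restriction estimates of Hughes and Wooley \cite{HW} and of Henriot and Hughes \cite{HH}. For fourth powers we use the minor arc estimate of \cite{P1} and an identity exploited by Kawada and Wooley \cite{KW}.

Section \ref{s2} contains the estimates for cubic Weyl sums, and Section \ref{s3} treats the minor arcs for $k=2,3$. Sections \ref{s4} and \ref{s5} deal with the singular series and the major arcs, and complete the proof for these two exponents. Fourth powers are considered in Section \ref{s6}.

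We fix a small $\eta>0$, and then an integer $J$ which is large in terms of $\eta$. For large $P$ we put
$$X=P^3,\qquad Z=P^\eta,\qquad Y=(P/Z)^{1/J}.$$
Statements involving $\eps$ hold for each $\eps>0$, and implicit constants may depend on $\eps,\eta,J$. The letter $C$ denotes a constant \emph{independent of $\eta$ and $J$}, which may change from line to line. We write $A\lesssim B$ for $A\ll Y^CB$, so that this notation absorbs logarithms and divisor functions. As usual $e(\alpha)=e^{2\pi i\alpha}$, and integrals without limits are over $\mathbb R/\mathbb Z$.

We measure rational approximation by
$$\hh_n(\alpha)=\min_{q\in\mathbb N}\big(q+n\|q\alpha\|\big).$$
Its order of magnitude is unchanged when $n$ is multiplied by a constant, or $\alpha$ by a fixed non-zero integer. The standard estimate behind Weyl's inequality (see \cite[Chapter 2]{V2}) takes the form
\begin{equation}\label{recip}
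\sum_{l\le L}\min\big(L',\|\alpha l\|^{-1}\big)\ll (LL')^{1+\eps}\big(\hh_{LL'}(\alpha)^{-1}+L^{-1}+L'^{-1}\big).
\end{equation}
We also use Br\"udern's lemma \cite[Lemma 2]{Br}. If $v$ is a random integer with $v\ll n$, and $1\le Q\le n$, then
\begin{equation}\label{brud}
n\int_{\hh_n(\alpha)\le Q}\hh_n(\alpha)^{-1}|\E\, e(\alpha v)|^2\,d\alpha\ll n^\eps\Big(1+Q\max_l\PP(v=l)\Big).
\end{equation}

\section{Mean values of cubic Weyl sums}\label{s2}

Let $\mathcal P$ be the set of primes in $(2^{-1/J}Y,Y]$. Choose $p_1,\dots,p_J\in\mathcal P$ and an integer $z\in(Z/100,Z]$ uniformly and independently. Put $y=zp_1\cdots p_J$, so that $P/200<y\le P$. If $m$ is the product of some of these factors and $m\asymp N$, then the prime number theorem and the divisor bound give
\begin{equation}\label{prob}
\PP(m=l)\ll P^\eps/N,\qquad \PP(d\mid m)\ll P^\eps/d .
\end{equation}
Define
$$g(\theta)=\E\,e(\theta y^3),\qquad g_j(\theta)=\E\,e\big(\theta(p_1\cdots p_j)^3\big)\quad(0\le j\le J).$$

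For $1\le i\le j\le J$ write $N=Y^j$ and $M=Y^i$, and let $m$ be distributed as $p_1\cdots p_i$. Then
\begin{equation}\label{dil}
g_j(\theta)=\E_m\, g_{j-i}(m^3\theta).
\end{equation}
Let $g_{j,m}$ be the part of $g_j$ in which $p_1\cdots p_j$ is coprime to $m$. Let $\Gamma_j(\theta)$ be the maximum of $|g_j(\theta)-g_{j,m}(\theta)|$ over all products $m$ of at most $J$ elements of $\mathcal P$. Finally, put
$$F^*(\beta)=\frac1{N^2M}\sum_{M/2<m\le M}\ \sum_{1\le h\le 8N/M^3}\ \sum_{1\le w\le2N}e\big(2\beta h(3w^2+h^2m^6)\big).$$

\begin{lem}\label{diff}
For fixed $r\ge1$ one has
\begin{equation}\label{gam}
\int\Gamma_j^r\ll\sum_{l=1}^j|\mathcal P|^{l(1-r)}\int|g_{j-l}|^r.
\end{equation}
There is a trigonometric polynomial $F$ such that every bounded measurable $\psi\ge0$ on $\mathbb R/\mathbb Z$ satisfies
\begin{equation}\label{step}
\E_m\int|g_{j,m}(\theta)|^2\psi(m^3\theta)\,d\theta\ll P^\eps N^{-1}\int\psi+\Big|\int\psi F\Big|.
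\end{equation}
The Fourier coefficients of $F(8\beta)$ are non-negative, and at most $O(P^\eps)$ times those of $F^*(\beta)$. Both $\|F\|_2$ and $\|F^*\|_2$ are $O(P^\eps N^{-1}M^{-2})$.
\end{lem}

\begin{proof}
By inclusion--exclusion, $g_j-g_{j,m}$ is a sum of $O(1)$ terms $\pm|\mathcal P|^{-l}g_{j-l}(d^3\theta)$, where $l\ge1$ and $d$ is a product of $l$ elements of $\mathcal P$. Summing the $r$-th powers over all such $d$ gives \eqref{gam}.

Write $c_u=\PP(p_1\cdots p_j=u)$. The reduced residues modulo $m^3$ split into at most $3^J$ sets on each of which cubing is injective. Split $g_{j,m}$ accordingly and apply Cauchy's inequality. On integrating against $\psi(m^3\theta)$, only pairs $u,v$ with $m^3\mid u^3-v^3$ survive, and these have $u\equiv v\pmod{m^3}$. The pairs $u=v$ give the first term of \eqref{step}. The others give the second, with
$$F(\beta)=\E_m\sum_{\substack{u>v,\ (uv,m)=1\\ u\equiv v\ (\mathrm{mod}\ m^3)}}c_uc_v\,e\big(\beta(u^3-v^3)/m^3\big).$$
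If $u-v=hm^3$ and $u+v=w$, then $8(u^3-v^3)/m^3=2h(3w^2+h^2m^6)$. The comparison with $F^*$ thus follows from \eqref{prob}. A given frequency of $F^*$ arises from $O(P^\eps)$ values of $h$, and for each of these from $O(P^\eps)$ pairs $(w,hm^3)$. Since $F^*$ has $O(N^2M^{-2})$ terms, the last assertion follows.
\end{proof}

From now on $\sigma=1+\sqrt{17}=5.1231\ldots$, so that
\begin{equation}\label{sig}
4/\sigma=\sigma/4-1/2 .
\end{equation}

\begin{lem}\label{fifth}
For $0\le j\le J$ and $N=Y^j$ one has $\int|g_j|^\sigma\ll Y^{14}N^{-\sigma/2}$. In particular, $\int|g|^\sigma\lesssim(Z/P)^{\sigma/2}$.
\end{lem}

\begin{proof}
We use induction on $j$, the case $j=0$ being trivial. The set where $|g_j|\le2\Gamma_j$ makes an acceptable contribution, by \eqref{gam} and the inductive hypothesis. So does the set where $|g_j|^2\le Y^\sigma/N$, since $\sigma^2/2<14$. What remains is a union of $O(\log P)$ sets
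$$E=\{\theta:\lambda<|g_j|\le2\lambda,\ |g_j|>2\Gamma_j\},\qquad\text{with}\quad T=\lambda^2N\in[Y^\sigma,N].$$
Choose $M=Y^i$ with $T^{2/\sigma}Y^{-2}<M\le T^{2/\sigma}Y^{-1}$, and note that $1\le i\le j$. Let $\psi$ equal $2|g_{j-i}|/\lambda$ where this exceeds $1$, and $0$ elsewhere. On $E$ we have $\E_m\psi(m^3\theta)\ge1$ by \eqref{dil}, and $|g_{j,m}|\ge\lambda/2$ for every $m$. By the inductive hypothesis,
$$\int\psi\le\int\psi^2\le\int\psi^\sigma\ll Y^{14}(M/T)^{\sigma/2}.$$
Hence \eqref{step} and Schwarz's inequality give
$$T\meas E\ll P^\eps\big(Y^{14}(M/T)^{\sigma/2}+Y^7M^{-2}(M/T)^{\sigma/4}\big).$$
By \eqref{sig} and the choice of $M$, it follows that
$$T^{\sigma/2}\meas E\ll P^\eps\big(Y^{14-\sigma/2}+Y^{11-\sigma/2}\big)\ll Y^{12}.$$
Thus $\int_E|g_j|^\sigma\ll Y^{12}N^{-\sigma/2}$, which completes the induction. The last assertion follows from $g(\theta)=\E\,g_J(z^3\theta)$ and Minkowski's inequality.
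\end{proof}

The next lemma is needed only for $k=3,4$.

\begin{lem}\label{sixth}
With $\delta=0.054$, one has $\int|g|^6\ll X^{\delta-1}$.
\end{lem}

\begin{proof}
Put $\Delta=0.161$, so that $\sigma(6-\sigma)/28<\Delta<3\delta$. It suffices to prove by induction that $\int|g_j|^6\ll Y^{C_0}N^{\Delta-3}$ for a large absolute constant $C_0$. In this proof the exponents implicit in $\lesssim$ do not depend on $C_0$. The claim is trivial for $j<7$. For $j\ge7$ take $i=\lfloor j/7\rfloor$, and define $\lambda$ and $T$ by $\lambda^2N=T=M^{\sigma/2}$. Then $T^{3-\sigma/2}\le N^\Delta$.

The set where $|g_j|\le2\Gamma_j$ is again handled by \eqref{gam}. By Lemma \ref{fifth}, the set where $|g_j|\le2\lambda$ contributes $\lesssim\lambda^{6-\sigma}N^{-\sigma/2}\le N^{\Delta-3}$. Write $|g_{j-i}|^4=\psi+\psi_0$, where $\psi$ is the part with $|g_{j-i}|>\lambda$. On the remaining set \eqref{dil} gives $|g_j|^6\ll\E_m|g_{j,m}|^2\psi(m^3\theta)$, so we must bound the right side of \eqref{step}. Lemmata \ref{diff} and \ref{fifth}, together with \eqref{sig}, yield
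\begin{gather*}
N^{-1}\int\psi\lesssim N^{-1}\lambda^{4-\sigma}(M/N)^{\sigma/2}=N^{-3}T^{3-\sigma/2}\le N^{\Delta-3},\\
\|\psi_0\|_2\big(\|F\|_2+\|F^*\|_2\big)\lesssim\lambda^{4-\sigma/2}(M/N)^{\sigma/4}N^{-1}M^{-2}=N^{-3}T^{3-\sigma/2}\le N^{\Delta-3}.
\end{gather*}
Since $|g_{j-i}|^4$ has non-negative Fourier coefficients, we have
$$0\le\int|g_{j-i}|^4F\lesssim\int|g_{j-i}(8\beta)|^4F^*(\beta)\,d\beta.$$
On removing $\psi_0$ from both sides we obtain
$$\Big|\int\psi F\Big|\lesssim N^{\Delta-3}+\int\psi(8\beta)|F^*(\beta)|\,d\beta .$$

Write $\hh=\hh_{(N/M)^3}(\beta)$. As $M^7\le N$, Cauchy's inequality in $h$ and Lemmata 3.1 and 3.4 of Vaughan \cite{V1} give
$$F^*(\beta)\ll N^\eps M^{-3}(\hh^{-1}+N^{-1})^{1/2}(\hh^{-1/3}+M^{-1})^{1/2}.$$
When $\hh>N$ this is $\lesssim N^{-1}$, which is acceptable by the bound for $\int\psi$. When $\hh\le N$ it is $\lesssim M^{-3}\hh^{-1/2}$. By Schwarz's inequality, \eqref{brud} and the inductive hypothesis, these $\beta$ contribute
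$$\lesssim M^{-3}\Big(\int_{\hh\le N}\hh^{-1}|g_{j-i}(8\beta)|^2d\beta\Big)^{1/2}\Big(\int|g_{j-i}|^6\Big)^{1/2}\lesssim Y^{C_0/2}M^{1/2}N^{\Delta/2-3}.$$
Since $M\le N^\Delta$, the induction closes when $C_0$ is large.
\end{proof}

We next study how the large values of $g$ are distributed near fractions with a given denominator. For $q\in\mathbb N$, $K\ge1$ and a measurable set $\Sigma$, put
$$\Theta(q,K)=\{\theta:\|q\theta\|\le qKY/X\},\qquad \rho(q,K)=\frac{X}{qK}\meas\big(\Sigma\cap\Theta(q,K)\big).$$
Note that $\rho(q,K)\le2Y$. Consider the Fej\'er kernel
\begin{equation}\label{fej}
\nu(\theta)=L^{-1}\Big|\sum_{l=1}^Le(lq\theta)\Big|^2,\qquad L=\lceil X/(4qKY)\rceil .
\end{equation}
It is $\gg L$ on $\Theta(q,K)$. Its Fourier coefficients lie in $[0,1]$ and are supported on multiples of $q$ of size at most $X/K$.

\begin{lem}\label{rare}
There is an absolute constant $C_1\ge2$ with the following property. Let $P^{-1/2}\le\lambda\le1$ and $T=\lambda^2P$, and suppose that $|g|>\lambda$ on $\Sigma$. Put $\mu_0=Y^{C_1}(Z/T)^{\sigma/2}$. If $\mu_0\le\mu\le2Y$, then the set $\mathcal Q$ of $q\le2X/K$ with $\rho(q,K)>\mu$ satisfies
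$$\max_{q\in\mathcal Q}\lambda^6qK\lesssim\mu^{-6/\sigma},\qquad\sum_{q\in\mathcal Q}\lambda^6qK\lesssim\mu^{-1-6/\sigma}.$$
\end{lem}

\begin{proof}
Take the least $j\ge0$ for which $N=Y^j$ and $\tau=(\lambda^2N)^{-\sigma/2}$ satisfy $Y^{C_1}\tau\le\mu$. Then $1\le j\le J$ and $\mu\le Y^{C_1+3}\tau$. We have $g(\theta)=\E\,g_j(m^3\theta)$, where now $m=zp_{j+1}\cdots p_J\asymp P/N$. Let $\psi$ equal $2|g_j|/\lambda$ where this exceeds $1$, and $0$ elsewhere. Then $\E_m\psi(m^3\theta)\ge1$ on $\Sigma$, and $\int\psi^{\sigma/2}\le\int\psi^\sigma\lesssim\tau$ by Lemma \ref{fifth}.

Let $r\in\{\sigma/2,\sigma\}$, and let $\gamma_r(l)$ be the Fourier coefficients of $\psi^r$. When $(m,q)=d$, the relation $q\mid lm^3$ implies $q\mid ld^3$, whence
$$\int\psi(m^3\theta)^r\nu(\theta)\,d\theta\le\sum_{l\ll N^3/K,\ q\mid ld^3}|\gamma_r(l)|.$$
Now $\rho(q,K)\ll Y\int_\Sigma\nu$. Thus Minkowski's inequality in $L^r(\nu)$ and \eqref{prob} give
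\begin{equation}\label{rho}
\rho(q,K)\lesssim\sum_{d\mid q}d^{-r}\sum_{l\ll N^3/K,\ q\mid ld^3}|\gamma_r(l)|,
\end{equation}
with an implicit exponent independent of $C_1$. The inner sum has $O(d^3N^3/(qK))$ terms with $l\ne0$.

Taking $r=\sigma$ we find that $\rho(q,K)\lesssim\tau(1+N^3/(qK))$. If $C_1$ is large enough, every $q\in\mathcal Q$ therefore has $qK\le N^3$. Since $\lambda^6N^3=\tau^{-6/\sigma}$, this gives the first assertion.

Now take $r=\sigma/2$. For $q\in\mathcal Q$ the terms $l=0$ in \eqref{rho} may be discarded, again because $C_1$ is large. Cauchy's inequality gives
$$\mu^2qK\lesssim N^3\sum_{d\mid q}d^{3-\sigma}\sum_{0<|l|\ll N^3,\ q\mid ld^3}|\gamma_r(l)|^2 .$$
Each pair $(l,d)$ occurs for $O(P^\eps)$ values of $q$, and $\sum_d d^{3-\sigma}$ converges. By Parseval's identity, $\mu^2\sum_{q\in\mathcal Q}qK\lesssim N^3\tau$. This gives the second assertion.
\end{proof}

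\section{Minor arc estimates}\label{s3}

Let $x=y_1^3+y_2^3+y_3^3$, where the $y_i$ are independent copies of $y$. Then $x\in\mathscr C$ and $10^{-7}X\le x\le3X$. Our generating function is
$$f(\alpha)=\E\,e(\alpha x^k).$$
In this section we write $\hh=\hh_{X^k}(\alpha)$ and $Q=\min(\hh,X)$. We begin with a weak pointwise bound.

\begin{lem}\label{weyl}
For $k=2,3$ one has $f(\alpha)\ll P^\eps Q^{-1/512}$. Also, $g(\theta)\ll P^\eps\min(\hh_X(\theta),P)^{-1/64}$.
\end{lem}

\begin{proof}
Let $l\in\{2,3\}$, and let $u_1,\dots,u_l$ be independent random cubes, where $1\le u_i\le U_i$ and $u_i$ takes each value with probability $O(P^\eps U_i^{-1/3})$. Consider $S=\E\,e(\gamma u_1\cdots u_l)b_1\cdots b_l$, where $|b_i|\le1$ and $b_i$ does not depend on $u_i$. By $l$ applications of Cauchy's inequality,
$$|S|^{2^l}\le\E\,e(\gamma w_1\cdots w_l),$$
where $w_i$ is the difference of two independent copies of $u_i$. The average over any one $w_i$ is non-negative. Applying H\"older's inequality to each in turn, we get $|S|^{8^l}\le\E\,e(\gamma v_1\cdots v_l)$, where $v_i$ is a sum of four independent copies of $w_i$.

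By Hua's lemma, $v_i$ takes each value with probability $O(P^\eps/U_i)$. The average over any one variable is still non-negative. At the cost of a factor $P^\eps$ we may therefore replace each $v_i$ in turn by the difference of two independent uniform integers in $[1,8U_i]$. Summing over $v_l$, and using the divisor bound and \eqref{recip}, we obtain
$$|S|^{8^l}\ll P^\eps\big(\hh_{U_1\cdots U_l}(\gamma)^{-1}+U_1^{-1}+\dots+U_l^{-1}\big).$$
For $f$ we take $l=k$, $u_i=y_i^3$ and $\gamma=k!\,\alpha$, fixing $y_3$ when $k=2$. For $g$ we take $l=2$, and divide the factors of $y$ into two groups, each with product exceeding $P^{1/3}$.
\end{proof}

Put $(r,\kappa)=(49/10,1)$ when $k=2$, and $(r,\kappa)=(21/2,3/4)$ when $k=3$.

\begin{lem}\label{restr}
Let $B(\alpha)=\sum_{1\le u\le4X}b_ue(\alpha u^k)$ with $b_u\in\mathbb C$, and put $D=X\sum|b_u|^2$. For $\Lambda>0$ one has
$$X^k\int_{|B|\le\Lambda}|B|^r\lesssim\begin{cases}\Lambda^{9/10}D^2&(k=2),\\ \Lambda^4D^{13/4}+X^{-5/16}D^{21/4}&(k=3).\end{cases}$$
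\end{lem}

\begin{proof}
We have $X^k\int|B|^{2^k}\ll X^\eps D^{2^{k-1}}$. For $k=2$ this follows from the divisor bound, and proves the lemma. For $k=3$ it is \cite[Theorem 4.1]{HW}, and it deals with the set where $|B|<D^{1/2}X^{\eps-1/8}$. On the complementary set, \cite[Theorem 1.1]{HH} states that $X^3\int|B|^p\ll D^{p/2}$ for each $p>6$. We take $p=13/2$.
\end{proof}

Fix a smooth function $w:\mathbb R\to[0,1]$ which is supported in $[10^{-8},4]$ and equals $1$ on $[10^{-7},3]$. By orthogonality,
\begin{equation}\label{fG}
f(\alpha)=\int g(\theta)^3G(\alpha,\theta)\,d\theta,\qquad G(\alpha,\theta)=\sum_uw(u/X)e(\alpha u^k-\theta u).
\end{equation}
Weyl differencing and \eqref{recip} give
\begin{equation}\label{G}
\begin{aligned}
\|G(\alpha,\cdot)\|_\infty&\ll X^{1+\eps}Q^{-1/2}&&(k=2),\\
\|G(\alpha,\cdot)\|_4&\ll X^{3/4+\eps}Q^{-2^{1-k}}&&(k=3,4).
\end{aligned}
\end{equation}
For the second bound, note that $\int|G|^4d\theta$ is exactly the sum obtained by differencing $w(u/X)e(\alpha u^k)$ twice.

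With each $\alpha$ we associate a reduced fraction $a/q$ attaining the minimum in $\hh$. We write $\beta=\alpha-a/q$, and let $K$ be the least element of $\{1,2,4,\dots\}$ with $X^k|\beta|\le K$. Then $\hh/2\le qK\le2\hh$. The $j$-th derivative of $w(u/X)e(\beta u^k)$ is $O_j((K/X)^j)$. Poisson summation and repeated integration by parts therefore show that
\begin{equation}\label{loc}
\sum_uw(u/X)e(\beta u^k-\xi u)\ll X^{-20}\qquad\text{when }\|\xi\|>KY/X.
\end{equation}

\begin{prop}\label{mean}
For $k=2,3$ one has
$$X^k\int|f|^r\lesssim Z^C\qquad\text{and}\qquad X^k\int_{\hh\le X^{1/2}}|f|^r\lesssim1 .$$
\end{prop}

\begin{proof}
Partition $\mathbb R/\mathbb Z$ into the set where $|g|\le2P^{-1/2}$, for which we put $\lambda=P^{-1/2}$, and $O(\log P)$ sets on which $\lambda<|g|\le2\lambda$. Let $\Sigma$ be one of these sets, and define $T$ and $\mu_0$ as in Lemma \ref{rare}. It suffices to prove both estimates for $f_\Sigma=\int_\Sigma g^3G\,d\theta$. Lemma \ref{fifth} gives $\meas\Sigma\lesssim(Z/T)^{\sigma/2}$. By Parseval's identity, $f_\Sigma$ has the shape considered in Lemma \ref{restr}, with
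\begin{equation}\label{D}
D\le X\int_\Sigma|g|^6\lesssim Z^3T^{3-\sigma/2}.
\end{equation}
We claim that there is a function $\mathcal E\ge0$ such that
\begin{equation}\label{claim}
|f_\Sigma|\le\mathcal E+\Lambda(Q/X)^{1/2},\qquad \Lambda=Y^CZ^3T^{(3-\kappa\sigma)/2},\qquad X^k\int\mathcal E^r\lesssim1 .
\end{equation}

Suppose this granted. The set $\hh\le X^{1/2}$ has measure $O(X^{1-k})$. Since $\Lambda\lesssim Z^3$ and $r>4$, the second estimate of the proposition follows. For the first, we have $|f_\Sigma|\le2\mathcal E$ wherever $|f_\Sigma|>2\Lambda$, and we apply Lemma \ref{restr} elsewhere. By \eqref{D}, the exponents of $T$ which arise for $k=2$ and $k=3$ are respectively
$$\tfrac9{20}(3-\sigma)+6-\sigma<0\qquad\text{and}\qquad2\big(3-\tfrac34\sigma\big)+\tfrac{13}8(6-\sigma)<0 .$$
Moreover $X^{-5/16}D^{21/4}\ll1$, since $D\ll X^\delta$ by Lemma \ref{sixth}. This gives the first estimate.

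It remains to prove \eqref{claim}. When $\hh>X$, H\"older's inequality and \eqref{G} give $f_\Sigma\lesssim\lambda^3(\meas\Sigma)^\kappa X^{1/2}$, and we may take $\mathcal E=0$. Assume then that $\hh\le X$, so that $qK\le2X$.

We first split $G$ according to the factor which $u$ shares with $q$. Let $q^*$ be the least positive integer with $q\mid(q^*)^k$. For $c\mid q^*$ let $\chi_c$ be the indicator function of the integers $u$ with $(u,q^*)=c$, and put
$$q'=cq/(q,c^k),\qquad d=q/q' .$$
We need three facts.
\begin{enumerate}
\item[(i)] The function $\chi_c(u)e(au^k/q)$ has period $q'$.
\item[(ii)] On the residues modulo $q$ with $\chi_c(u)=1$, the map $u\mapsto u^k$ is $O(q^\eps d)$-to-one.
\item[(iii)] Each $q'$ arises from $O(P^\eps)$ pairs $(q,c)$.
\end{enumerate}
To check (i) and (ii), let $q=p^l$ and $c=p^v$. If $kv\ge l$, the condition on $u$ is $p^v\mid u$. Then $q'=p^v$, and there are $d$ residues in all. If $kv<l$, then $u=p^vu_1$ with $p\nmid u_1$, and $q'=p^{l-(k-1)v}$. Here $u^k$ modulo $q$ is determined by $u_1$ modulo $p^{l-kv}$, and determines it up to $2k$ choices. Fact (iii) holds because $c\mid q'$ and $q\mid(q')^k$.

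Let $G_c$ be the sum $G$ with the factor $\chi_c(u)$ inserted. By M\"obius inversion, $\chi_c$ is a combination of additive characters whose coefficients have absolute sum $O(q^\eps)$. Hence $G_c$ also satisfies \eqref{G}. By (i) and \eqref{loc}, it is negligible outside $\Theta(q',K)$. Thus
$$f_\Sigma(\alpha)=\sum_{c\mid q^*}f_{q,K,c}(\alpha)+O(X^{-10}),\qquad f_{q,K,c}=\int_{\Sigma\cap\Theta(q',K)}g^3G_c\,d\theta .$$
Write $\rho=\rho(q',K)$ and $A=\lambda^6q'K$. The last domain of integration has measure $\rho q'K/X$, so H\"older's inequality and \eqref{G} give
\begin{equation}\label{sup}
f_{q,K,c}(\alpha)\lesssim d^{-2^{1-k}}A^{1/2}\rho^\kappa .
\end{equation}
As $A\ll T^3Q/X$, the terms with $\rho\le\mu_0$ and the error term together contribute at most $\Lambda(Q/X)^{1/2}$. Define $\mathcal E(\alpha)$ to be the sum of $|f_{q,K,c}(\alpha)|$ over the remaining $c$. For the set $\Sigma$ on which $|g|\le2P^{-1/2}$ we have $\mu_0>2Y$, so that $\mathcal E=0$. For the other sets Lemma \ref{rare} is available.

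Fix $q$, $K$ and $c$. We have $f_{q,K,c}(\alpha)=\sum b_ue(\alpha u^k)$, where $b_u$ is supported on integers $u\asymp X$ with $\chi_c(u)=1$, and $\sum|b_u|^2\ll A\rho/X$ by Parseval's identity. Majorising the range of $\beta$ by a Fej\'er kernel, we obtain
$$X^k\sum_{a=1}^q\int_{|\beta|\le K/X^k}|f_{q,K,c}(a/q+\beta)|^2d\beta\ll qK\sum_{\substack{u^k\equiv v^k\ (\mathrm{mod}\ q)\\ u-v\ll X/K}}|b_ub_v|\lesssim dA\rho,$$
because by (ii) each $u$ is paired with $O(q^\eps dX/(qK))$ values of $v$. We combine this with \eqref{sup}. The factor $d$ disappears since $r-2\ge2^{k-1}$, and (iii) gives
$$X^k\int\mathcal E^r\lesssim\sum_K\ \sum_{\substack{q'\le2X/K\\ \rho>\mu_0}}A^{r/2}\rho^{1+\kappa(r-2)}.$$
By Lemma \ref{rare}, the terms with a given $K$ and with $\mu<\rho\le2\mu$ contribute
$$\lesssim\mu^{-(r/2-1)6/\sigma}\,\mu^{-1-6/\sigma}\,\mu^{1+\kappa(r-2)}=\mu^{\kappa(r-2)-3r/\sigma}.$$
The last exponent is positive for both values of $k$, and $\mu\le2Y$. There are $O(\log^2P)$ dyadic pairs $(K,\mu)$, so \eqref{claim} follows.
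\end{proof}

\section{Treatment of the singular series}\label{s4}

In this section and the next we take $t=5,11,13$ for $k=2,3,4$ respectively, so that $t/k\ge5/2$. Call an integer $n'$ \emph{admissible} unless $k=4$ and $n'\equiv0,14$ or $15\pmod{16}$. Write $\Phi(\mathbf y)=(y_1^3+y_2^3+y_3^3)^k$. For $\mathbf m\in\mathbb N^3$ put
$$S_{\mathbf m}(q,a)=q^{-3}\sum_{\mathbf z\ (\mathrm{mod}\ q)}e\big(a\Phi(m_1z_1,m_2z_2,m_3z_3)/q\big),$$
and omit the subscript when $\mathbf m=(1,1,1)$. Define
$$\mathfrak S(n')=\sum_{q=1}^\infty\sum_{\substack{a=1\\(a,q)=1}}^qS(q,a)^te(-an'/q).$$

\begin{lem}\label{series}
When $(a,q)=1$ one has $S_{\mathbf m}(q,a)\ll q^{\eps-1/k}\prod_i(q,m_i)$. The series $\mathfrak S(n')$ converges absolutely, and $\mathfrak S(n')\gg1$ uniformly for admissible $n'$.
\end{lem}

\begin{proof}
By \cite[Theorem 7.1]{V2} we may write $e(au^k/q)=\sum_{b=1}^q\gamma_be(bu/q)$ with $\gamma_b\ll q^{\eps-1/k}$. By \cite[Theorem 4.2]{V2},
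$$q^{-1}\sum_{z=1}^qe(bm^3z^3/q)\ll\big((q,b)/q\big)^{1/3}(q,m).$$
Since $\sum_b(q,b)/q\ll q^\eps$, the first assertion follows.

Consequently $\mathfrak S(n')$ converges absolutely, and is a product of $p$-adic densities which are uniformly $1+O(p^{-5/4})$. By Hensel's lemma it suffices to find, for each $p$, a $p$-adic solution of $\Phi(\mathbf y_1)+\dots+\Phi(\mathbf y_t)=n'$ in which $\mathbf y_1=(y,0,0)$ with $y$ a unit. We therefore seek sums of three integral cubes $x_2,\dots,x_t$ with
$$n'-x_2^k-\dots-x_t^k\equiv1\pmod{p^\gamma}.$$
For $k=2,3,4$ respectively, we take $p^\gamma=8,2,16$ when $p=2$, and $p^\gamma=9,27,9$ when $p=3$. We take $\gamma=1$ when $p\ge5$. In each case the left side is then the $3k$-th power of a $p$-adic unit.

For $p\ge5$ the Cauchy--Davenport theorem shows that every residue is a sum of three cubes, and also a sum of $k$ $k$-th powers. This suffices. For $p\le3$ we take $x_i\in\{0,\pm1,\pm2\}$. Sums of four such squares cover $0,\dots,8$, sums of ten such cubes cover $-13,\dots,13$, and sums of twelve such fourth powers cover $0,\dots,12$. This suffices for admissible $n'$.
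\end{proof}

\section{Major arc contribution}\label{s5}

When $k=2,3$ put $V=\varpi=1$. When $k=4$ put $V=X^{1/8}/10$, and let $\varpi$ be a uniformly chosen prime in $[V/2,V]$. Given a large integer $n$, define $P$ by $n=(VP/4)^{3k}$, and write
$$W(\alpha)=\E\,f(\varpi^{3k}\alpha).$$
This is the generating function for the $k$-th power of $\varpi^3x\in\mathscr C$. Put $R=Z^{1/10}$. Let $\mathfrak N$ be the union of the arcs $|\alpha-a/q|\le R/n$ with $q\le R$ and $(a,q)=1$, and let $\mathfrak n$ be its complement. Then $\hh_n(\alpha)>R$ on $\mathfrak n$.

\begin{prop}\label{major}
Uniformly for admissible $n'\in[n/2,n]$, one has
$$n\int_{\mathfrak N}W(\alpha)^te(-\alpha n')\,d\alpha\gg1 .$$
\end{prop}

\begin{proof}
On fixing all the primes, we have $W(\alpha)=\E_{\mathbf m}\E_{\mathbf z}\,e(\alpha\Phi(m_1z_1,m_2z_2,m_3z_3))$, where $VP/4\le m_iZ\le VP$. Sorting the $z_i$ into residue classes modulo $q$, we find that on $\mathfrak N$
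$$W(a/q+\beta)=\E_{\mathbf m}S_{\mathbf m}(q,a)v_{\mathbf m}(\beta)+O(R^2/Z).$$
Here $v_{\mathbf m}(\beta)$ is the mean of $e(\beta\Phi(\boldsymbol\xi))$ over real $\xi_i\in[m_iZ/100,m_iZ]$. Integration by parts gives $v_{\mathbf m}(\beta)\ll(1+n|\beta|)^{-1}$. Since $\meas\mathfrak N\ll R^3/n$, the error term contributes $O(R^5/Z)=o(1)$.

No prime $\varpi$ divides $q$, so \eqref{prob} gives $\E_{\mathbf m}\prod_i(q,m_i)\ll P^\eps$. By Lemma \ref{series}, the arcs with $q>Y/2$ contribute $O(P^\eps Y^{-1/2})=o(1)$. When $q\le Y/2$ the $m_i$ are coprime to $q$, so that $S_{\mathbf m}(q,a)=S(q,a)$. On completing the sum and the integral, the expression in the proposition becomes $\mathfrak S(n')\,\E\mathcal J+o(1)$, where
$$\mathcal J=n\int_{-\infty}^\infty v_{\mathbf m_1}(\beta)\cdots v_{\mathbf m_t}(\beta)e(-\beta n')\,d\beta$$
and the $\mathbf m_j$ are independent copies of $\mathbf m$.

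By Fourier inversion, $\mathcal J/n$ is the density at $n'$ of $\Phi(\boldsymbol\xi_1)+\dots+\Phi(\boldsymbol\xi_t)$. The $3t$ coordinates are independent, and each is uniform on a subinterval of $[0,VP]$ containing $[VP/100,VP/4]$. There is a non-singular solution with all coordinates equal to $(n'/(3^kt))^{1/3k}$, and this number lies in $[VP/10,VP/5]$. Hence $\mathcal J\gg1$ uniformly, and Lemma \ref{series} completes the proof.
\end{proof}

\emph{Proof of Theorem \ref{main} when $k=2,3$.} Here $W=f$, $n\asymp X^k$ and $t-r\ge1/10$. We divide $\mathfrak n$ according to whether or not $\hh_{X^k}(\alpha)\le X^{1/2}$. Lemma \ref{weyl} and Proposition \ref{mean} give
$$n\int_{\mathfrak n}|f|^t\ll Y^C\big(R^{-1/5120}+Z^CX^{-1/10240}\big).$$
Since $C$ is absolute, this is $o(1)$ when $\eta$ is small and $J$ is large in terms of $\eta$. By Proposition \ref{major}, we have $\int f(\alpha)^te(-\alpha n)\,d\alpha>0$ for all large $n$. Thus $G_3(2)\le5$ and $G_3(3)\le11$. The bound $G_3(2)\ge5$ was proved in the introduction. \qed

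\section{The case $k=4$}\label{s6}

Following Kawada and Wooley \cite{KW}, we use the identity
\begin{equation}\label{id}
x_1^4+x_2^4+(x_1+x_2)^4=2(x_1^2+x_1x_2+x_2^2)^2 .
\end{equation}
We first show that many of its instances have all three variables in $\mathscr C$.

\begin{lem}\label{triples}
For large $B$ there are $\gg B^{1.835}$ odd integers of the form $x_1^2+x_1x_2+x_2^2$ with $x_1,x_2,x_1+x_2\in\mathscr C\cap[1,B]$.
\end{lem}

\begin{proof}
In this proof only, we choose $P$ so that $3X=B$. Let $x_1,x_2,x_3$ be independent copies of $x$. Then
$$\PP(x_1\text{ is odd},\ x_1+x_2=x_3)=\frac12\int\big(g(\theta)^3-g(\theta+\tfrac12)^3\big)|g(\theta)|^6d\theta .$$
This counts solutions of a diagonal equation in nine cubes, and we claim that it is $\gg1/X$. Define the arcs as in Section \ref{s5}, with $X$ in place of $n$. Hua's lemma gives $\int|g|^8\ll X^{\eps-1}$. By Lemma \ref{weyl} and H\"older's inequality, the minor arcs contribute $O(X^{\eps-1}R^{-1/64})$. The major arcs are evaluated as in Proposition \ref{major}, with the variables $z$ sorted modulo $2q$. Each of the nine normalised complete sums is $O(q^{-1/3}(q,m))$, so the singular series converges absolutely. It is positive because $(1,0,0;0,0,0;1,0,0)$ is a non-singular integral solution with $x_1$ odd. The singular integral is $\gg1/X$ because there is a real solution with six coordinates $P/4$ and three coordinates $2^{1/3}P/4$. This proves the claim.

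Call $u$ \emph{heavy} if $\PP(x=u)>X^{-0.9455}$. Lemma \ref{sixth} says that $\sum_u\PP(x=u)^2\ll X^{-0.946}$, so $x$ is heavy with probability $O(X^{-0.0005})$. Let $h(\theta)$ be the part of $g(\theta)^3$ arising from heavy values. By considering the underlying equation we see that
$$\int|h|^4\le\PP(x\text{ is heavy})\int|g|^9\ll X^{-1.0004}.$$
The probability that $x_1+x_2=x_3$ with some $x_i$ heavy is therefore at most $3\|h\|_4\|g\|_8^6=o(1/X)$. Every other solution has probability at most $X^{-2.8365}$, so there are $\gg X^{1.8365}$ suitable pairs $(x_1,x_2)$. Each value of the quadratic form arises from $O(X^\eps)$ pairs.
\end{proof}

The next lemma will be used to prune back to $\mathfrak N$.

\begin{lem}\label{prune}
Let $k=4$, and suppose that $\hh=\hh_{X^4}(\alpha)\ll X^{1/2}$. Then $f(\alpha)\lesssim\hh^{-1/8}$.
\end{lem}

\begin{proof}
Define $q$ and $K$ as in Section \ref{s3}, so that $qK\ll P^{3/2}$. By \eqref{loc}, the sum $G(\alpha,\theta)$ is negligible outside $\Theta(q,K)$. In view of \eqref{fG}, \eqref{G} and H\"older's inequality, it suffices to show that $X\int_{\Theta(q,K)}|g|^4\lesssim1$.

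Put $g^*(\theta)=P^{-1}\sum_{P/200<u\le P}e(\theta u^3)$. The function $\max(0,2-X\|q\theta\|/(qKY))$ has non-negative Fourier coefficients, so \eqref{prob} gives
$$\int_{\Theta(q,K)}|g|^4\lesssim\int_{\Theta(q,2K)}|g^*|^4.$$
For $|\xi|\le2KY/X$, Theorems 4.1 and 4.2 of \cite{V2} show that
$$g^*(b/q+\xi)\lesssim\big((q,b)/q\big)^{1/3}(1+X|\xi|)^{-1}+(qK)^{1/2}/P .$$
The fourth power of the first term contributes $\lesssim1/X$ in total. Where the second term is the larger, we use it for two of the four factors, and then insert the kernel \eqref{fej} with $2K$ in place of $K$. This yields
$$X\int_{\Theta(q,2K)}|g^*|^4\lesssim1+(qK)^2P^{-4}\mathcal N,$$
where $\mathcal N$ counts pairs $1\le u,v\le P$ with $q\mid u^3-v^3$ and $u-v\ll P/K$.

If $(u,v)=d$, then $(u/d,v/d)$ is a primitive vector in one of $O(q^\eps)$ lattices of determinant $q/(q,d^3)$. It also lies in a symmetric convex region of area $O(P^2/(d^2K))$. Such a region contains $O(1+\text{area}/\text{determinant})$ primitive lattice vectors (see \cite[Lemma 2]{HB}). Since $(q,d^3)\le q^{1/3}(q,d)^2$, we obtain
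$$\mathcal N\lesssim\sum_{d\le P}\Big(1+\frac{P^2(q,d^3)}{d^2qK}\Big)\lesssim P+\frac{P^2q^{1/3}}{qK}.$$
As $qK\ll P^{3/2}$, this gives $(qK)^2P^{-4}\mathcal N\lesssim1$.
\end{proof}

\emph{Proof of Theorem \ref{main} when $k=4$.} We return to the notation of Section \ref{s5}, so that $n^{1/4}\asymp X^{11/8}$. Let $\mathcal U$ be the set supplied by Lemma \ref{triples} with $B=n^{1/4}/100$. If $n$ is admissible, replace $\mathcal U$ by $64\,\mathcal U$, noting that $8\mathscr C\subset\mathscr C$. By \eqref{id}, for each $u\in\mathcal U$ the number $2u^2$ is a sum of three fourth powers of elements of $\mathscr C$.

For $u_1,\dots,u_4\in\mathcal U$, the integer $n'=n-2(u_1^2+\dots+u_4^2)$ lies in $[n/2,n]$. It is congruent to $n$ modulo $16$ if $n$ is admissible, and to $n-8$ otherwise. Hence it is always admissible. Put $U(\alpha)=|\mathcal U|^{-1}\sum_{u\in\mathcal U}e(2\alpha u^2)$. Averaging Proposition \ref{major} over $n'$ gives
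\begin{equation}\label{maj4}
n\int_{\mathfrak N}W(\alpha)^{13}U(\alpha)^4e(-\alpha n)\,d\alpha\gg1 .
\end{equation}

Write $\hh=\hh_n(\alpha)$, and suppose first that $\hh>V^4$. For $H\ge V^8$ and arbitrary weights $b_h$, Lemma 2.1 of \cite{P1} gives
$$\Big|\sum_{V/2\le p\le V}\sum_{H/2\le h\le H}b_he(\alpha p^{12}h^4)\Big|^2\ll H^{1+\eps}\big(V+V^2\hh_{V^{12}H^4}(\alpha)^{-1/4}\big)\sum_h|b_h|^2 .$$
We apply this with $b_h=\PP(x=h)$ on $O(1)$ dyadic ranges. By Lemma \ref{sixth},
$$W(\alpha)\ll X^{\eps}(X^\delta/V)^{1/2}\ll X^{\eps-0.0355}.$$
The divisor bound gives $n\int|U|^4\ll n^{1+\eps}|\mathcal U|^{-2}\ll X^{0.454}$. Therefore
$$n\int_{\hh>V^4}|W|^{13}|U|^4\ll X^{0.454-0.4615+\eps}=o(1).$$

Suppose next that $\hh\le V^4$, and let $q$ attain the minimum in $\hh$. Only $O(1)$ of the primes $\varpi$ divide $q$, and for the others $\hh_{X^4}(\varpi^{12}\alpha)\asymp\hh$. Lemma \ref{prune} yields $W(\alpha)\lesssim\hh^{-1/8}+V^{-1}\ll\hh^{-1/8}$. Since $|\mathcal U|\ge V^4$, it follows from \eqref{brud} that
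$$n\int_{R<\hh\le V^4}|W|^{13}|U|^4\lesssim R^{-5/8}\,n\int_{\hh\le V^4}\hh^{-1}|U|^2\lesssim R^{-5/8}.$$
This too is $o(1)$ when $J$ is large in terms of $\eta$. Together with \eqref{maj4}, these estimates show that $\int W^{13}U^4e(-\alpha n)\,d\alpha>0$. Hence every large $n$ is a sum of $13+4\cdot3=25$ fourth powers of elements of $\mathscr C$. \qed

\end{document}
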